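\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\boldsymbol k}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rings close to Gorenstein are $G$-regular]{A short proof that rings close to Gorenstein are $G$-regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an Artinian Gorenstein local ring of embedding dimension at least two, and let $J$ be a non-zero ideal of length $c$. We show that if the associated graded ring of $S$ has no relations of degree less than $2c$, then the only totally reflexive $S/J$-modules are the free ones. Kustin and Vraciu reached this conclusion by a case analysis, for deeply embedded equicharacteristic $S$, when $c\le 4$ and when $c=5$ and $S$ is standard-graded. The present proof has no cases. One minimal generator of the second syzygy of the canonical module is killed by a small power of the maximal ideal, and any module with such a generator detects freeness.
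\end{abstract}

\maketitle

\section{Introduction.}

Let $R$ be a commutative Noetherian local ring. The {\it totally reflexive} $R$-modules are the cokernels of the differentials in those doubly infinite exact complexes of finitely generated free $R$-modules which remain exact under $\Hom_R(-,R)$. The notion goes back to Auslander and Bridger \cite{AB}. Free modules are totally reflexive, and $R$ is called {\it $G$-regular} \cite{T08} if there are no others. A singular Gorenstein ring is never $G$-regular. By contrast, Striuli and Vraciu \cite{SV} showed that an Artinian Gorenstein local ring of embedding dimension at least two becomes $G$-regular when its socle is factored out.

Kustin and Vraciu factored out larger ideals. For a local ring $S$, write $v(S)$ for the least degree of a relation in the associated graded ring of $S$; see \ref{v}. Their main result \cite[Theorem~7.5]{KV} concerns an equicharacteristic Artinian Gorenstein local ring $S$ of embedding dimension at least two and a proper non-zero ideal $J$ of length $c$. It says that $S/J$ is $G$-regular if $v(S)$ is sufficiently large and either $c\le4$, or $c=5$ and $S$ is standard-graded over a field. The proof sorts the ideals $0:_SJ$ into nine cases. In each case, one of three splitting theorems supplies a direct summand of the second syzygy of the canonical module of $S/J$, and the summand is then shown to detect freeness. One splitting theorem rests on a $5\times5$ matrix found by computer, and one family of summands is handled with the higher matrix factorizations of Eisenbud and Peeva. Further sufficient conditions for $G$-regularity have since been found (see, for example, \cite{DKT,KT,AKS}), but we know of no other proof of this theorem.

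Our main result is Theorem~\ref{main}. It shows that $S/J$ is $G$-regular whenever
$$2c\le v(S).$$
The length $c$ is arbitrary, and $S$ need not be graded or contain a field. The simplification comes from asking less of the second syzygy: we look for a single element, rather than a direct summand. The first statement below produces the element, and the second shows that it is enough.

\begin{theorem}\label{syzygy}
Let $(S,\n)$ be an Artinian Gorenstein local ring of embedding dimension at least two, $t$ be a positive integer with $2t\le v(S)$, and $J$ be a non-zero ideal of $S$ with $\n^tJ=0$. Set $R=S/J$ and $\m=\n R$. Then $2t\le v(R)$, and there are an exact sequence of $R$-modules
$$0\to T\to R^b\to R^r\to (0:_SJ)\to 0$$
and an element $z\in T\setminus\m T$ with $\m^{2t-1}z=0$.
\end{theorem}

\begin{theorem}\label{test}
Let $(R,\m)$ be an Artinian local ring, $a$ be an integer with $1\le a<v(R)$, and $T$ be an $R$-module which has an element $z\notin\m T$ with $\m^az=0$. If $M$ is a finitely generated $R$-module and $\Tor_i^R(M,T)=0$ for all large $i$, then $M$ is free.
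\end{theorem}

Several ingredients are borrowed. The plan of testing freeness against the second syzygy of the canonical module is that of \cite{SV,KV}. The element $z$ is a combination of Koszul relations whose coefficients are found by Gorenstein duality; this device is used for complete intersections in \cite[6.1]{KV}. The check that $z$ is a minimal generator follows \cite[Lemma~4.1]{KV}, which in turn derives from \cite{SV}. The use of a Koszul complex to exploit containment in a high power of the maximal ideal is familiar from work on contracting endomorphisms, such as \cite{AIM}. What we add is the observation that $z$ exists without any knowledge of the structure of $0:_SJ$, together with Theorem~\ref{test}. The case $\m^2T=0$, $3\le v(R)$ of that theorem is \cite[Theorem~7.1]{KV}, where the argument is different.

Section~\ref{prelim} recalls the standard facts that we use. Theorem~\ref{syzygy} is proved in Section~\ref{sec-syz}. Theorem~\ref{test} and the main result are proved in Section~\ref{sec-test}. No result from \cite{SV} or \cite{KV} is assumed.

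\section{Notation and preliminary results.}\label{prelim}

All rings are commutative and Noetherian. The symbol $(S,\n,\kk)$ stands for a local ring with its maximal ideal and its residue field.

\begin{chunk}\label{v}{\bf Initial forms.}
Let $(S,\n,\kk)$ be a local ring and $x_1,\dots,x_n$ be a minimal generating set for $\n$. These elements define a surjection of graded rings
$$P=\kk[X_1,\dots,X_n]\longrightarrow\bigoplus_{0\le i}\n^i/\n^{i+1}.$$
As in \cite{RS,KV}, we let $v(S)$ be the infimum of the degrees in which this map is not injective.

For $g\in S$, set $\ord g=\sup\{i\mid g\in\n^i\}$. If $\ord g=i<v(S)$, then the class of $g$ in $\n^i/\n^{i+1}$ corresponds to a unique non-zero form $g^*\in P$ of degree $i$. Since $P$ is a domain,
\begin{equation}\label{mult}
\ord(gh)=\ord g+\ord h\quad\text{and}\quad (gh)^*=g^*h^*
\end{equation}
whenever $\ord g+\ord h<v(S)$. In particular, (\ref{mult}) holds whenever $\ord(gh)<v(S)$.
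\end{chunk}

\begin{chunk}\label{duality}{\bf Gorenstein duality.}
Let $(S,\n)$ be an Artinian Gorenstein local ring. Then $S$ is the injective envelope of its residue field. Consequently, $\Hom_S(-,S)$ is exact and kills no non-zero module, every ideal $I$ satisfies $0:_S(0:_SI)=I$, and every non-zero ideal contains the socle $0:_S\n$; see \cite[Section~3.2]{BH}.

Let $J$ be a proper ideal, $R=S/J$, and $K=0:_SJ$. The $R$-module $K$ is the canonical module of $R$. Injectivity of $S$ gives $\Hom_S(K,S)\cong S/(0:_SK)=R$. So, if $F$ is a free resolution of an $R$-module $M$, then $\Hom_R(F,R)\cong\Hom_S(F\otimes_RK,S)$, and
\begin{equation}\label{ext-tor}
\Ext_R^i(M,R)\cong\Hom_S\bigl(\Tor_i^R(M,K),S\bigr)\quad\text{for all $i$.}
\end{equation}
\end{chunk}

\section{The second syzygy of the canonical module.}\label{sec-syz}

The hypothesis on the embedding dimension is used in the following lemma.

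\begin{lemma}\label{colon}
Let $(S,\n)$ be a local ring of embedding dimension at least two, $t$ be a positive integer with $2t\le v(S)$, and $f$ be an element of $S$ with $\ord f\le t$. Then
\begin{enumerate}[\rm(a)]
\item $0:_Sf\subseteq\n^t$, and
\item $\bigl((f)+\n^{2t}\bigr):_S\n^t\subseteq(f)+\n^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $h\notin\n^t$, then $\ord f+\ord h<2t$; so $fh\ne0$ by (\ref{mult}).

(b) Suppose that $h$ belongs to the left side and not to the right side. The same is then true of every element of the coset $h+(f)$, and all of these elements have order less than $t$. Replace $h$ by one of largest order. Now $f^*$ does not divide $h^*$ in $P$, for otherwise we could raise the order of $h$ by subtracting a multiple of $f$. The greatest common divisor of $X_1^th^*$ and $X_2^th^*$ is $h^*$; so we may assume that $f^*$ does not divide $X_1^th^*$.

On the other hand, $x_1^th\equiv fq\bmod\n^{2t}$ for some $q\in S$. By (\ref{mult}), the element $x_1^th$ has order less than $2t$ and has initial form $X_1^th^*$. The same holds for $fq$. Thus $X_1^th^*=(fq)^*=f^*q^*$, which is a contradiction.
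\end{proof}

\begin{chunk}{\bf Proof of Theorem~\ref{syzygy}.}
Let $K=0:_SJ$, and let $f$ be an element of $K$ of least order. The ideal $K$ contains $x_1^t$, which has order $t$; so $\ord f\le t$. The choice of $f$ gives $f\notin\n K$. Hence $K$ has a minimal generating set $f_1,\dots,f_r$ with $f_1=f$. Put
$$W=0:_S\bigl((f)+\n^{2t}\bigr).$$
Gorenstein duality and Lemma~\ref{colon}(b) yield
$$0:_S\n^tW=(0:_SW):_S\n^t=\bigl((f)+\n^{2t}\bigr):_S\n^t\subseteq(f)+\n^t\subseteq K.$$
Take annihilators to obtain
\begin{equation}\label{key}
J\subseteq\n^tW.
\end{equation}
Lemma~\ref{colon}(a) shows that $W\subseteq\n^t$. Therefore $J\subseteq\n^{2t}$, the rings $R/\m^{2t}$ and $S/\n^{2t}$ are equal, and $2t\le v(R)$.

Choose a presentation
$$S^b\xrightarrow{\ \phi\ }S^r\longrightarrow K\to0$$
in which the standard basis $e_1,\dots,e_r$ of $S^r$ maps to $f_1,\dots,f_r$. This generating set is minimal; so $\phi(S^b)\subseteq\n S^r$. Since $JK=0$, reduction modulo $J$ gives an exact sequence $0\to T\to R^b\to R^r\to K\to0$, where
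$$T=Z/JS^b\quad\text{and}\quad Z=\phi^{-1}(JS^r).$$

Pick $\Delta\in J\setminus\n J$. By (\ref{key}), $\Delta$ is in $KW$. As $f_1W=0$, we may write $\Delta=\sum_{i=2}^rw_if_i$ with $w_i\in W$. Each Koszul relation $f_ie_1-f_1e_i$ is equal to $\phi(u_i)$ for some $u_i\in S^b$. The element $u=\sum_{i=2}^rw_iu_i$ satisfies
$$\phi(u)=\sum_{i=2}^rw_i(f_ie_1-f_1e_i)=\Delta e_1.$$
Thus $u\in Z$. Let $z$ be the class of $u$ in $T$.

The map $\phi$ carries $\n Z+JS^b$ into $\n JS^r$, and $\Delta e_1$ is not in $\n JS^r$. Hence $z\notin\m T$. Finally, $\n^{2t}W=0$; so $\n^{2t-1}W\subseteq0:_S\n\subseteq J$, and $\m^{2t-1}z=0$. \qed
\end{chunk}

\section{Test modules and the main result.}\label{sec-test}

Modulo a power of the maximal ideal smaller than $v(R)$, the Koszul complex of $R$ behaves like that of a regular ring. This is well known; see, for example, the discussion before \cite[Lemma~2.7]{C+}. We prove the version that we need.

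\begin{lemma}\label{koszul}
Let $(R,\m,\kk)$ be a local ring, $(\Lambda,\partial)$ be the Koszul complex on a minimal generating set for $\m$, and $a$ be an integer with $1\le a<v(R)$. If $w\in\m\Lambda_j$ and $\partial w\in\m^{a+1}\Lambda_{j-1}$, then $w\in\partial\Lambda_{j+1}+\m^a\Lambda_j$.
\end{lemma}

\begin{proof}
Suppose that $w\in\m^i\Lambda_j$ with $1\le i<a$. Since $i+1<v(R)$, the sequence
$$\frac{\m^{i-1}\Lambda_{j+1}}{\m^{i}\Lambda_{j+1}}\xrightarrow{\ \partial\ }
\frac{\m^{i}\Lambda_{j}}{\m^{i+1}\Lambda_{j}}\xrightarrow{\ \partial\ }
\frac{\m^{i+1}\Lambda_{j-1}}{\m^{i+2}\Lambda_{j-1}}$$
is part of the strand of degree $i+j$ in the Koszul complex on the variables of a polynomial ring over $\kk$. That strand is exact because $i+j$ is positive. The class of $w$ in the middle term is a cycle because $i+2\le a+1$. So we can move $w$ into $\m^{i+1}\Lambda_j$ by subtracting a boundary, and this does not change $\partial w$. Repeat until $i=a$.
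\end{proof}

\begin{chunk}\label{proof-test}{\bf Proof of Theorem~\ref{test}.}
Let $F$ be the minimal free resolution of $M$, $n$ be the embedding dimension of $R$, and $\Lambda$ be as in Lemma~\ref{koszul}. Set $G=F\otimes_R\Lambda$. Write the differential of $G$ as $D=d+\partial$, where $d$ comes from $F$ and $\partial$ comes, with the usual sign, from $\Lambda$. Both $d$ and $\partial$ carry $G$ into $\m G$.

Fix $p$ with $\Tor_i^R(M,T)=0$ for $p-n\le i\le p$ and $n\le p$. The subcomplexes $F\otimes\Lambda_{\le j}\otimes T$, for $0\le j\le n$, filter $G\otimes T$, and the $j$-th factor is a direct sum of copies of $F\otimes T$ shifted by $j$. Therefore
\begin{equation}\label{vanish}
\HH_p(G\otimes_RT)=0.
\end{equation}
We show that $F_p=0$. Then $M$ has finite projective dimension over an Artinian ring, and so it is free by the Auslander--Buchsbaum formula.

Suppose that $F_p\ne0$, and let $y_0$ be a basis element of $F_p\otimes\Lambda_0$. We construct elements $y_j\in F_{p-j}\otimes\Lambda_j$, for $1\le j\le n+1$, so that
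\begin{equation}\label{zigzag}
D(y_0+\dots+y_j)\equiv dy_j\bmod\m^aG.
\end{equation}
The congruence holds for $j=0$. If it holds for $j$, then apply $D$ to it and use $D^2=0$ and $d^2=0$ to see that $\partial(dy_j)\in\m^{a+1}G$. The element $dy_j$ is in $\m(F_{p-j-1}\otimes\Lambda_j)$. Apply Lemma~\ref{koszul} to its coordinates with respect to a basis of $F_{p-j-1}$. The result is an element $y_{j+1}\in F_{p-j-1}\otimes\Lambda_{j+1}$ with
$$dy_j+\partial y_{j+1}\in\m^aG,$$
and this gives (\ref{zigzag}) for $j+1$.

Now $y_{n+1}=0$ because $\Lambda_{n+1}=0$. Thus $y=y_0+\dots+y_n$ satisfies $Dy\in\m^aG$. Since $\m^az=0$, the element $y\otimes z$ is a cycle of degree $p$ in $G\otimes T$. Its component $y_0\otimes z$ is not in $\m(G\otimes T)$, because $y_0$ is a basis element and $z\notin\m T$. Every boundary lies in $\m(G\otimes T)$; so $y\otimes z$ is not a boundary. This contradicts (\ref{vanish}). \qed
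\end{chunk}

\begin{theorem}\label{main}
Let $(S,\n)$ be an Artinian Gorenstein local ring of embedding dimension at least two, $J$ be a proper non-zero ideal of length $c$, and $R=S/J$. Assume that $2c\le v(S)$ or, more generally, that $\n^tJ=0$ for some positive integer $t$ with $2t\le v(S)$. Then every finitely generated $R$-module $M$ with $\Ext^i_R(M,R)=0$ for all large $i$ is free. In particular, $R$ is $G$-regular.
\end{theorem}

\begin{proof}
A module of length $c$ is killed by $\n^c$; so the first hypothesis implies the second, with $t=c$. Let $K=0:_SJ$, and take $T$ and $z$ from Theorem~\ref{syzygy}. By (\ref{ext-tor}),
$$\Tor_i^R(M,T)\cong\Tor_{i+2}^R(M,K)=0\quad\text{for all large $i$.}$$
Theorem~\ref{test} applies with $a=2t-1<v(R)$, and $M$ is free. The last assertion follows because a totally reflexive module $M$ has $\Ext_R^i(M,R)=0$ for all positive $i$.
\end{proof}

\begin{remark}
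Theorem~\ref{main} contains \cite[Theorem~7.5]{KV}, with ``sufficiently large'' read as $2c\le v(S)$. The same inequality is required in the proof given there when $\n/(0:_SJ)$ is non-zero and cyclic. For some of the other cases, \cite[Theorem~3.1]{KV} records smaller constants, which our uniform argument does not recover.

Any bound that depends only on $c$ must grow at least linearly. Indeed, for $2\le c$, let $S=\kk[X,Y]/(X^c,Y^c)$ and $J=X^{c-1}S$. Then $J$ has length $c=v(S)$, and $S/J$ is a singular Gorenstein ring, which is not $G$-regular.
\end{remark}

\end{document}
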